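\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\def\ground{\mathbf k}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fz{\mathfrak z}
\def\fh{\mathfrak h}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\E{\mathbb E}
\def\F{\mathsf F}
\def\ra{\rightarrow}
\newcommand{\Lie}{\mathcal{L}\!\mathit{ie}}

\begin{document}

\title{Morita classes and Kontsevich's dual construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

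\begin{abstract}
Kontsevich's dual construction assigns graph cohomology classes to a contractible differential graded algebra with an invariant inner product. For Lie algebras these classes lie in the homology of the groups $\Out(F_n)$. We prove that every generalized Morita class is obtained in this way from a finite-dimensional solvable Lie superalgebra, and that a single algebra of dimension $14$ gives the whole of Morita's original series. It follows that the dual construction produces nonzero classes of positive degree on the uncompactified moduli space of graphs, and that it produces all the homology of $\Out(F_n)$ for $n\leq 6$.
\end{abstract}

\maketitle

\section{Introduction}
Kontsevich \cite{K1} proposed an algebraic version of perturbative Chern-Simons theory, known as the dual construction. It takes a contractible differential graded algebra $V$ with an invariant inner product, uses a contracting homotopy as a propagator, and returns a cocycle on a graph complex. Hamilton and Lazarev \cite{HL} described this cocycle as a Batalin-Vilkovisky integral. Chuang and Lazarev defined it for every modular operad \cite{CL1} and showed, in their work on minimal models \cite{CL2}, that its class $[V]$ is independent of the homotopy.

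The natural question is which classes arise. One difficulty, pointed out in \cite{CL1}, is that the amplitudes form a cocycle on the ordinary graph complex only under a strong vanishing condition on traces in $V$. Without it one has to pass to a compactification; this is the setting of Barannikov's construction of $\psi$-classes \cite{Bar}. The condition holds when all triple products in $V$ vanish (compare the examples in \cite{CM}), but then the amplitudes are supported on trivalent graphs. For associative and Lie algebras such graphs account only for the zeroth homology of the corresponding moduli space. We know of no earlier example giving a nonzero class of positive degree on an uncompactified moduli space.

In this paper we study the question for Lie algebras. Here $[V]$ has components $[V]_n\in H_*(\Out(F_n))$, $n\geq 2$. The best known classes in these groups are the Morita classes $\mu_k\in H_{4k}(\Out(F_{2k+2}))$ of \cite{M1}. They belong to a larger family indexed by graphs with vertices of odd valence \cite{CV2, M2}, which was interpreted in \cite{CHKV} by assembling classes from graphs of rank at most one. Write $\M_n\subset H_*(\Out(F_n))$ for the span of these \emph{generalized Morita classes}. Call a Lie superalgebra \emph{admissible} if it is a finite-dimensional input for the dual construction satisfying the condition on traces (Definition \ref{adm}). Our main result is the following.

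\begin{theorem}\label{main}
Let $N\geq 2$ and let $\alpha_n\in\M_n$ be given for $2\leq n\leq N$. Then there is a solvable admissible Lie superalgebra $V$ such that $[V]_n=\alpha_n$ for $2\leq n\leq N$.
\end{theorem}

The classes $\mu_1$, $\mu_2$ and $\mu_3$ are nonzero \cite{M1, CV2, Gr}. Thus the dual construction is nontrivial in positive degrees, and for $n\leq 6$ it is surjective (Corollary \ref{onto}).

The proof has two parts. We first construct algebras whose one-loop diagrams compute Morita's trace. For reasons of parity these algebras only give the classes of graphs which have a perfect matching. We then show that such classes span $\M_n$.

Theorem \ref{main} is a lower bound for the image of the dual construction. We do not determine the whole image, we do not prove that any further Morita class is nonzero, and our method says nothing about associative or commutative algebras.

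\subsection{An algebra of dimension $14$}\label{small}
The mechanism is already visible in a small example. Let $\fa$ be the abelian Lie superalgebra with two even basis vectors $e_1,e_2$ and one odd basis vector $\xi$. Let $M=M_1\oplus M_2$, where $M_v$ is the acyclic complex with basis $m_v, dm_v$ and $m_v$ is even. Let $e_v$ act as the projection onto $M_v$, and let $\xi$ act as $d$. Put $\fb=\fa\ltimes M$ and
\[V_0=\fb\ltimes\Pi\fb^*.\]
This algebra has an odd invariant inner product, and its homology is $\fa\oplus\Pi\fa^*$. We make it contractible by adding to the differential the map $\fa\ra\Pi\fa^*$ which pairs $e_1$ with $e_2$ and $\xi$ with itself.

Consider a cycle in a Feynman diagram along which $M_v$ circulates, and suppose that it contains exactly one propagator. The propagator has to be compensated by exactly one leg labelled by $\xi$. On the other hand $e_v$ acts as the identity, so the cycle may carry any number of legs labelled by $e_v$. A cycle with one propagator and any number of legs is the graphical form of Morita's trace, and joining a cycle for $M_1$ to a cycle for $M_2$ gives $\mu_k$. We will make this precise and obtain the following result.

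\begin{theorem}\label{fourteen}
The $14$-dimensional algebra $V_0$ is admissible. For every $k\geq 1$ the component of $[V_0]$ in $H_{4k}(\Out(F_{2k+2}))$ is $c_k\mu_k$, where $c_k$ is a nonzero rational number.
\end{theorem}

\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero, and homology of groups is taken with coefficients in $\ground$. Complexes are $\mathbb Z/2$-graded, $\Pi$ is the change of parity, $\str$ is the supertrace, and the Koszul sign rule is in force. Graphs are finite and may have loops and multiple edges. The \emph{rank} of a connected graph is its first Betti number. A \emph{matching} is a set of edges, none of them a loop, no two of which share a vertex. It is \emph{perfect} if it covers all the vertices.

Section \ref{recall} reviews the Lie graph complex, the Morita classes and the dual construction. In Section \ref{construction} we construct our algebras, prove Theorem \ref{fourteen} and treat graphs with a perfect matching. Section \ref{exchange} reduces arbitrary graphs to these, and Section \ref{realization} completes the proof of Theorem \ref{main}.

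\section{Cocycles on the Lie graph complex}\label{recall}
Let $H$ be an even vector space with a basis $x_1,\ldots,x_{2g}$ and a symplectic form $\omega$. Put $\omega_{ij}=\omega(x_i,x_j)$, and let $x^1,\ldots,x^{2g}$ be the dual basis of $H^*$. We regard $f\in\Sym H$ as a polynomial on $H^*$. Its differential at $t\in H^*$ is denoted by $\nabla f(t)\in H$, and its derivative in a direction $y$ by $\partial_yf$.

Let $L$ be the free Lie algebra on $H$. Consider the space spanned by symbols $\langle a,b\rangle$, bilinear in $a,b\in L$, subject to the relations $\langle a,b\rangle=\langle b,a\rangle$ and $\langle[a,b],c\rangle=\langle a,[b,c]\rangle$. Let $\fh$ be its part of degree at least $3$. It is spanned by trivalent trees with leaves labelled by the $x_i$.

An element $F\in\fh$ can be evaluated on any tuple $X=(X_i)$ of elements of a Lie algebra with an invariant symmetric form. The derivative of $F(X)$ in a direction $(Y_i)$ is $\sum_i\langle Y_i,F_i(X)\rangle$, where $F_i\in L$ is the sum of the rooted trees obtained by choosing a leaf labelled $x_i$ as the root. The formula
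\[\{F,F'\}=\sum_{i,j}\omega_{ij}\langle F_i,F'_j\rangle\]
makes $\fh$ into a Lie algebra.

A \emph{Lie graph} is a graph whose vertices have valence at least $3$ and are decorated by the cyclic operad $\Lie$. It is oriented by ordering the vertices and directing the edges. Lie graphs, not necessarily connected, span a complex $\G$ whose differential contracts the edges which are not loops. Define $\psi:\Lambda^m\fh\ra\G$ by joining the leaves of $m$ trees in pairs in all possible ways, with each pair weighted by $\omega$.

\begin{theorem}[Kontsevich \cite{K1,K2}; see \cite{CV1}]\label{kontsevich}\
\begin{enumerate}
\item The map $\psi$ is a map of complexes. For any fixed bound on the number of edges and for $\dim H$ sufficiently large, it identifies the cochains on $\G$ with the $\Sp(H)$-invariant Chevalley-Eilenberg cochains on $\fh$.
\item The connected graphs of rank $n$ span a direct summand of $\G$. Its cohomology in the term with $m$ vertices is $H_{2n-2-m}(\Out(F_n))$.
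\end{enumerate}
\end{theorem}

From now on $H$ is assumed to be large enough, and we use this identification freely.

\subsection{Generalized Morita classes}
Suppose that an abelian Lie algebra acts on a module, and form the semidirect product. If the $A_j$ belong to the algebra and the $Y_j$ to the module, then
\begin{equation}\label{fox}
F_i(A+Y)=\sum_jF_{ij}(A)Y_j
\end{equation}
for universal polynomials $F_{ij}\in\Sym H$, the abelianized Fox derivatives of $F_i$. Here $F_{ij}(A)$ means the value of $F_{ij}$ on the commuting operators defined by the $A_j$. \emph{Morita's trace} is the polynomial
\[\Tr F=\sum_{i,j}\omega_{ij}F_{ij}.\]
It is an odd function on $H^*$, and $\Tr\{F,F'\}=0$; see \cite{M1, CV2}. We also have the map $\lambda:\fh\ra\Lambda^3H$ which takes $\langle[x_i,x_j],x_k\rangle$ to $x_i\wedge x_j\wedge x_k$ and vanishes in degrees above $3$. Thus $\Tr$ and $\lambda$ are equivariant $1$-cocycles on $\fh$, with values in spaces on which $\fh$ acts trivially.

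\begin{defi}
A \emph{Morita graph} is a connected graph $G$ with vertices of two kinds: \emph{round} vertices, which have odd valence at least $3$, and \emph{plain} vertices, which are trivalent. To a round vertex $v$ of valence $r$ we attach the component $\phi_v:\fh\ra\Sym^rH$ of $\Tr$. To a plain vertex we attach $\phi_v=\lambda$. Form the cup product of the $\phi_v$ and contract its values by $\omega$ along the edges of $G$. The result is an invariant cocycle $\mu_G$, defined up to sign. Its class is a \emph{generalized Morita class}.
\end{defi}

The cocycle $\mu_G$ is supported on connected Lie graphs of rank $n$, where $n$ is the rank of $G$ plus the number of round vertices. The span of the corresponding classes is $\M_n$. The class $\mu_k$ corresponds to two round vertices joined by $2k+1$ edges.

\begin{rem}
Nothing is gained by allowing round vertices of valence $1$. The linear part of $\Tr$ is a multiple of the contraction of $\lambda$, so such a vertex can be replaced by a plain vertex with a loop.
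\end{rem}

\subsection{The dual construction}
\begin{defi}\label{adm}
An \emph{admissible} Lie superalgebra is a finite-dimensional differential Lie superalgebra $V$ with a nondegenerate, odd, symmetric and invariant inner product, such that:
\begin{itemize}
\item $\langle da,b\rangle+(-1)^{|a|}\langle a,db\rangle=0$ for all $a,b\in V$;
\item $V$ is acyclic;
\item $\str(\ad a_1\cdots\ad a_r)=0$ for all $r\geq 1$ and $a_1,\ldots,a_r\in V$.
\end{itemize}
\end{defi}

The last condition says that every diagram which is built from the bracket and the inner product and contains a cycle evaluates to zero. In the language of \cite{CL1}, $V$ is a contractible algebra over the trivial modular extension $\underline{\Lie}$, with the twisting appropriate to an odd inner product. The connected part of $\G$ is the vacuum part of the dual Feynman transform $\F^\vee\underline{\Lie}$.

The subspace $dV$ is Lagrangian. Choose a Lagrangian complement $U$; equivalently, choose a compatible contracting homotopy of square zero, with image $U$. The tensor $K\in V\otimes V$ inverse to the inner product is odd, antisymmetric and closed, and it lies in $U\otimes dU+dU\otimes U$. So there is a unique $P\in U\otimes U$ with $dP=K$. This is the \emph{propagator}; it is even and antisymmetric.

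Each vertex of a Lie graph defines an odd multilinear form on $V$. Contracting these forms with a copy of $P$ on each edge gives the \emph{amplitude} $Z_V$ of the graph. Applying $d$ to the copy of $P$ on an edge contracts that edge, and loops contribute zero by the condition on traces. Hence $Z_V$ is a cocycle on $\G$ \cite{K1, CL1}. The class $[V]$ of its restriction to connected graphs does not depend on $U$ \cite[Proposition 6.1]{CL2}. Other conventions change $Z_V$ by signs depending on the numbers of vertices and edges, which has no effect on our results.

As in \cite{HL}, we write $Z_V$ as a Gaussian integral. Let $\{u\}$ be a homogeneous basis of $U$. Introduce variables $z^u_i$ of the same parity as $u$, and put $X_i=\sum_uz_i^uu$. The $X_i$ are even, so $F(X)$ is defined for $F\in\fh$; it is a polynomial of odd parity in the variables $z_i^u$. Let $\E$ be the linear functional on such polynomials which is given by Wick's rule and the covariance
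\[\E(X_i\otimes X_j)=\omega_{ij}P.\]
Wick's rule is the same sum over pairings as the one defining $\psi$. Therefore, as a cochain on $\fh$,
\begin{equation}\label{wick}
Z_V(F^{1},\ldots,F^{m})=\E\bigl(F^{1}(X)\cdots F^{m}(X)\bigr).
\end{equation}

\section{Main construction}\label{construction}
Our algebras are differential versions of the double extensions of Medina and Revoy \cite{MR} and the $T^*$-extensions of Bordemann \cite{Bor}. They depend on the following data:
\begin{itemize}
\item a finite-dimensional abelian Lie superalgebra $\fa=\fa_0\oplus\fa_1$;
\item an even nondegenerate antisymmetric bilinear form $\beta$ on $\fa$;
\item an odd antisymmetric trilinear form $\gamma$ on $\fa$;
\item a finite set $S$, and linear functions $\tau_v\in\fa_0^*$ and $\sigma_v\in\fa_1^*$ for each $v\in S$.
\end{itemize}
Antisymmetry is meant in the graded sense, so that $\beta$ is a symmetric form on $\fa_1$.

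For $v\in S$ let $M_v$ be the complex with basis $m_v,dm_v$, where $m_v$ is even. Let $a\in\fa_0$ act on $M_v$ as the scalar $\tau_v(a)$, and let $a\in\fa_1$ act as $\sigma_v(a)d$. These operators commute, in the graded sense, with each other and with $d$. Put $M=\bigoplus_vM_v$ and $\fb=\fa\ltimes M$.

The semidirect product $\fb\ltimes\Pi\fb^*$ with the shifted coadjoint module is a differential Lie superalgebra with an odd invariant inner product. Write $\Pi\fb^*=\fz\oplus M'$, where $\fz=\Pi\fa^*$ and $M'=\bigoplus_vM'_v$ with $M'_v=\Pi M_v^*$. Put $I=M\oplus M'\oplus\fz$. Define maps $d':\fa\ra\fz$ and $[\,,]':\fa\otimes\fa\ra\fz$ by
\[\langle a,d'b\rangle=\beta(a,b),\qquad\langle[a,b]',c\rangle=\gamma(a,b,c),\]
and let them vanish when an argument belongs to $I$. We denote by $V$ the space $\fb\oplus\Pi\fb^*$ with $d'$ added to its differential and $[\,,]'$ added to its bracket.

\begin{prop}\label{admissible}
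$V$ is a solvable admissible Lie superalgebra.
\end{prop}
\begin{proof}
Each of the four operations $d$, $d'$, $[\,,]$ and $[\,,]'$ takes values in $I$ and vanishes when an argument is in $\fz$. The two primed operations take values in $\fz$ and vanish when an argument is in $I$. So every composite of two operations, at least one of them primed, is zero. It follows that the new differential has square zero and that the Jacobi and Leibniz identities still hold. Since $\fz^\perp=I$, compatibility with the inner product amounts to the antisymmetry of $\beta$ and $\gamma$.

As a complex, $V$ is the orthogonal direct sum of $\fa\oplus\fz$ and the spaces $M_v\oplus M'_v$. All these summands are acyclic, the first because $\beta$ is nondegenerate.

We have $[V,V]\subset I$, $[I,I]\subset\fz$ and $[V,\fz]=0$, so $V$ is solvable. The adjoint action preserves the filtration $V\supset I\supset\fz$ and is zero on $V/I$ and on $\fz$. On $I/\fz=M\oplus M'$ it factors through $\fa$, which acts by chain maps. A chain endomorphism of a finite-dimensional acyclic complex has supertrace zero, and the condition on traces follows.
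\end{proof}

Let $m'_v$ be the even element of $M'_v$ with $\langle m'_v,dm_v\rangle=1$. We take $U$ to be the span of $\fa$ and all the $m_v$ and $m'_v$. Choosing a homogeneous basis $\{a\}$ of $\fa$, we can write
\[X_i=A_i+\sum_v(p_i^vm_v+q_i^vm'_v),\qquad A_i=\sum_az_i^aa.\]
The variables $p^v_i$ and $q^v_i$ are even.

The propagator is the sum of the propagators of the orthogonal summands of $V$. That of $M_v\oplus M'_v$ is $\pm(m_v\otimes m'_v-m'_v\otimes m_v)$, and that of $\fa\oplus\fz$ is inverse to $\beta$ up to signs. The only nonzero covariances are therefore
\begin{equation}\label{cov}
\E(q_i^vp_j^v)=\pm\omega_{ij},\qquad\E(z_i^az_j^b)=\pm\beta^{ab}\omega_{ij}.
\end{equation}
Here $(\beta^{ab})$ is the inverse of the matrix of $\beta$, and the signs do not depend on $i$ and $j$. Finally, put
\[t_i^v=\sum_{a\text{ even}}\tau_v(a)z_i^a,\qquad\eta_i^v=\sum_{a\text{ odd}}\sigma_v(a)z_i^a.\]

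\begin{lem}\label{vertex}
For $F\in\fh$ we have
\[F(X)=F(A)\pm\sum_{v\in S}\sum_{i,j}q_i^vp_j^v\,\partial_{\eta^v}F_{ij}(t^v),\]
with a sign independent of $F$. The term $F(A)$ vanishes in degrees above $3$, and it equals $\gamma(A_i,A_j,A_k)$ for $F=\langle[x_i,x_j],x_k\rangle$.
\end{lem}
\begin{proof}
The statement about $F(A)$ holds because $[\fa,\fa]$ is central. Now consider a tree with arguments from $\fa$, $M$ and $M'$, at least one of which lies in $M\oplus M'$, and take that argument as the root. It is orthogonal to $\fz$, so the rest of the tree can be evaluated in $V/\fz=\fa\ltimes(M\oplus M')$. A Lie monomial of degree at least $2$ vanishes there unless exactly one of its arguments is in $M\oplus M'$. Since $M$ and $M'$ are isotropic, a nonzero term has exactly one argument in $M$ and exactly one in $M'$. By (\ref{fox}) the sum of these terms is
\[\sum_v\sum_{i,j}\langle q_i^vm'_v,F_{ij}(A)p_j^vm_v\rangle.\]
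The element $A_i$ acts on $M_v$ as $t_i^v+\eta_i^vd$. As $d^2=0$, the operator $F_{ij}(A)$ is $F_{ij}(t^v)+\partial_{\eta^v}F_{ij}(t^v)d$. It remains to use $\langle m'_v,m_v\rangle=0$ and $\langle m'_v,dm_v\rangle=1$.
\end{proof}

When $q^v$ and $p^v$ are paired with each other inside a single factor $F(X)$ of (\ref{wick}), the term indexed by $v$ becomes
\begin{equation}\label{loop}
\pm\,\partial_{\eta^v}\Tr F(t^v).
\end{equation}
This is how Morita's trace enters.

\begin{proof}[Proof of Theorem \ref{fourteen}]
The algebra $V_0$ is given by the following data: $\fa$ has basis $e_1,e_2,\xi$, with $\beta(e_1,e_2)=\beta(\xi,\xi)=1$ and $\gamma=0$, while $S=\{1,2\}$, $\tau_v(e_w)=\delta_{vw}$ and $\sigma_v(\xi)=1$. It is admissible by Proposition \ref{admissible}. We have $\eta^1=\eta^2=\eta$, say, and by (\ref{cov})
\[\E(\eta_i\eta_j)=\pm\omega_{ij},\qquad\E(t_i^1t_j^2)=-\E(t_i^2t_j^1)=\pm\omega_{ij},\qquad\E(t_i^vt_j^v)=0.\]

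The group $H_{4k}(\Out(F_{2k+2}))$ corresponds to graphs with two vertices. So we compute $\E(F(X)F'(X))$ for homogeneous $F$ and $F'$. By Lemma \ref{vertex} it is a sum of four terms indexed by pairs $(v,v')$. If $v=v'$, then the variables $t^v$ cannot be paired with anything. Such a term vanishes unless $F$ and $F'$ both have degree $3$, and so it contributes only in rank $2$.

By (\ref{loop}) the other two terms add up to
\[\pm\Bigl(\E\bigl(\partial_\eta\Tr F(t^1)\,\partial_\eta\Tr F'(t^2)\bigr)+\E\bigl(\partial_\eta\Tr F(t^2)\,\partial_\eta\Tr F'(t^1)\bigr)\Bigr).\]
This is zero unless $\Tr F$ and $\Tr F'$ have the same degree $r=2k+1$. In that case the first summand is $\pm r^2(r-1)!$ times the complete contraction of the symmetric tensors $\Tr F$ and $\Tr F'$. The second differs from the first by the sign $(-1)^{r-1}=1$. The sum is thus a nonzero multiple of the cocycle defining $\mu_k$.
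\end{proof}

Each vertex in (\ref{loop}) has exactly one odd leg, and odd legs are paired with odd legs. This leads to perfect matchings.

\begin{prop}\label{matched}
Let $G$ be a Morita graph with a perfect matching. There is a family of solvable admissible Lie superalgebras $V(w)$, depending on a parameter $w_e\in\ground^\times$ for each edge $e$ of $G$, with the following property. In each rank the cocycle $Z_{V(w)}$ is a polynomial in $w$, and the coefficient of $\prod_ew_e$ in $Z_{V(w)}$ is a nonzero multiple of $\mu_G$.
\end{prop}
\begin{proof}
Let $\fa$ have a basis $\{a_h\}$ indexed by the half-edges of $G$. The vector $a_h$ is odd if $h$ is part of an edge of the matching, and even otherwise. So there is exactly one odd half-edge at each vertex. The remaining data are as follows.
\begin{itemize}
\item For an edge $e=\{h,h'\}$ put $\beta(a_h,a_{h'})=w_e^{-1}$.
\item For a plain vertex with half-edges $h_1,h_2,h_3$ put $\gamma(a_{h_1},a_{h_2},a_{h_3})=1$.
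\item Let $S$ be the set of round vertices. The function $\tau_v$, respectively $\sigma_v$, takes the value $1$ on the even, respectively odd, vectors $a_h$ with $h$ at $v$.
\end{itemize}
All values on basis vectors which are not determined by these rules and by antisymmetry are zero. Let $V(w)$ be the resulting algebra, and write $z^h$ for the vector of variables $(z_i^{a_h})_i$.

By (\ref{cov}) the vector $z^h$ can be paired only with $z^{h'}$, where $e=\{h,h'\}$ is an edge, and the covariance is $\pm w_e\omega$. Nothing else in (\ref{wick}) depends on $w$. So the amplitudes are polynomials in $w$, and the coefficient of $\prod_e w_e$ comes from the part of $F^1(X)\cdots F^m(X)$ which is linear in every $z^h$.

By Lemma \ref{vertex} we can write $F(X)=\sum_vF(X)_v$, where $v$ runs over all the vertices of $G$. The summand $F(X)_v$ involves only the variables attached to $v$, and it is linear in the odd vector $z^h$ at $v$. In the multilinear part of the product each vertex must therefore be used exactly once. So $m$ is the number of vertices of $G$. Number them from $1$ to $m$. Since the factors have odd parity, the relevant part of the product is
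\[\sum_{\pi\in\mathbb S_m}\operatorname{sgn}(\pi)\,F^{\pi(1)}(X)_1\cdots F^{\pi(m)}(X)_m.\]

If $v$ is plain, then $F(X)_v$ is, up to sign, the value of $\lambda(F)$ on the three vectors $z^h$ at $v$. Suppose that $v$ is round of valence $r$. The variables $p^v$ and $q^v$ occur in no other factor, so they are paired with each other and give (\ref{loop}). Here $\eta^v$ is the odd vector at $v$, and $t^v$ is the sum of the $r-1$ even ones. The multilinear part of (\ref{loop}) is thus $\pm r!$ times the value of the symmetric tensor $\phi_v(F)$ on the vectors $z^h$ at $v$.

Pairing each $z^h$ with $z^{h'}$ now contracts the tensors $\phi_v(F^{\pi(v)})$ along the edges of $G$. This is the definition of $\mu_G$.
\end{proof}

\begin{rem}
If $d'$ is omitted, then $V$ has homology $\fa\oplus\fz$. Pairing the variables $p$ and $q$ alone then gives the sum over graphs which defines the minimal model in \cite[Section 5]{CL2}. From this point of view, (\ref{loop}) says that Morita's trace is a genus one operation of the minimal model.
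\end{rem}

\section{Exchange relations and perfect matchings}\label{exchange}
A Morita graph need not have a perfect matching. We will get around this by using the following relations among the classes $[\mu_G]$.

\begin{prop}\label{separate}
Let $e$ be an edge joining two distinct vertices $u$ and $v$ of a Morita graph $G$. Let $b$ and $h$ be two distinct half-edges at $v$ which are not part of $e$. Then $[\mu_G]$ is a linear combination of classes $[\mu_{G'}]$, where each $G'$ is obtained by redistributing the half-edges adjacent to $e$ between $u$ and $v$, and has $b$ and $h$ at different ends of $e$.
\end{prop}

All the graphs $G'$ become equal to $G/e$ when $e$ is contracted, so they are connected. For two plain vertices the relation is the familiar $IH$ relation, cf.\ \cite{GN}. The other cases reflect the homology computations in ranks one and two in \cite{CHKV}. We give a direct proof by writing down the required coboundaries.

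\subsection{Marked cyclic words}
Regard $F=\langle a,b\rangle\in\fh$ as the linear combination of cyclic associative words given by $ab$. This amounts to evaluating $F$ on matrices with the trace form. It follows that $F_i$ is the cyclic derivative of $F$ with respect to $x_i$, and that $\{F,F'\}$ is given by $\sum\omega_{ij}F_iF'_j$.

For $t_1,y_1,\ldots,t_r,y_r\in H^*$ we define a number
\[F[t_1,y_1,\ldots,t_r,y_r]\]
as follows. In each cyclic word mark $r$ distinct letters by $1,\ldots,r$, in cyclic order. Evaluate the letter marked $a$ on $y_a$, and evaluate the letters between the marks $a-1$ and $a$ on $t_a$; indices are taken modulo $r$. Multiply these values and sum over all markings. We will use the following properties.
\begin{enumerate}
\item[(a)] The symbol is invariant under cyclic permutations of the pairs $(t_a,y_a)$.
\item[(b)] The symbol $F[\ldots,t,y,t,\ldots]$ is the derivative of $F[\ldots,t,\ldots]$ with respect to this occurrence of $t$, in the direction $y$.
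\item[(c)] The symbol is unchanged when the same vector is added to all the $t_a$. It vanishes for $r=1$.
\item[(d)] We have $F[t,x^j,t',x^i]=F_{ij}(t-t')$ and $F[0,y_1,0,y_2,0,y_3]=\lambda(F)(y_1,y_2,y_3)$.
\end{enumerate}
Properties (a), (b) and the second formula in (d) follow from the definition. For the others, note that $F[t_1,y_1,\ldots,t_r,x^i]$ is the upper right entry of $F_i(X)$, where $X$ is the $H^*$-valued $r\times r$ matrix with $t_1,\ldots,t_r$ on the diagonal, $y_1,\ldots,y_{r-1}$ just above it, and zeros elsewhere. Now $F_i$ is a sum of Lie monomials of degree at least $2$. It is therefore unchanged by adding scalar matrices to its arguments, and it vanishes on scalars. This gives (c). The case $r=2$, together with (\ref{fox}), gives the first formula in (d).

Since $\Tr F$ is an odd function, (b) and (d) imply that
\begin{equation}\label{gradient}
\sum_{i,j}\omega_{ij}F[0,x^i,t,x^j,0,y]=-\partial_y\Tr F(t).
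\end{equation}

In a marking of $F_iF'_j$ the marks which fall in the first factor form a cyclic interval. By (c), the markings which leave one of the factors unmarked contribute zero. Hence
\begin{equation}\label{bracket}
\{F,F'\}[t_1,y_1,\ldots,t_r,y_r]=\sum_{a\neq b}\omega\bigl(F[t_a,y_a,\ldots,y_{b-1},t_b,\cdot\,],\ F'[t_b,y_b,\ldots,y_{a-1},t_a,\cdot\,]\bigr).
\end{equation}
Here a symbol with an empty slot is regarded as an element of $H$.

\begin{proof}[Proof of Proposition \ref{separate}]
We work with equivariant cochains on $\fh$ whose values are tensors on $H$, and we write $\equiv$ for equality modulo coboundaries of such cochains. This relation is preserved by equivariant linear operations on the values, and by cup product with equivariant cocycles. It is therefore enough to find relations for the $2$-cochain obtained from $\phi_u\cup\phi_v$ by contraction along $e$. Up to a nonzero factor, this cochain is the polarization of a homogeneous component of one of
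\begin{align*}
B(t,t')&=\omega\bigl(\nabla\Tr F(t),\nabla\Tr F'(t')\bigr)-(F\leftrightarrow F'),\\
C(t;y_3,y_4)&=\omega\bigl(\nabla\Tr F(t),\lambda(F')(y_3,y_4,\cdot)\bigr)-(F\leftrightarrow F'),\\
D(y_1,y_2;y_3,y_4)&=\omega\bigl(\lambda(F)(y_1,y_2,\cdot),\lambda(F')(y_3,y_4,\cdot)\bigr)-(F\leftrightarrow F'),
\end{align*}
according to whether $e$ has two, one or no round ends.

In all three cases we apply (\ref{bracket}) to the coboundary
\[(F,F')\mapsto\{F,F'\}[0,y_1,t,y_2,0,y_3,t',y_4].\]
We will either set $t=0$ or \emph{contract} the pair $(y_1,y_2)$, which means substituting $\sum\omega_{ij}x^i\otimes x^j$ for $y_1\otimes y_2$. Likewise, we will either set $t'=0$ or contract $(y_3,y_4)$.

Either operation removes the terms of (\ref{bracket}) in which one of $F,F'$ carries only the mark $y_1$ or only the mark $y_2$. For $t=0$ this is because $F_{ij}(0)=0$. For the contraction, put $s_{ik}=F[0,x^i,t,x^k]=F[t,x^k,0,x^i]$. The two terms in which $F$ carries the single mark add up to the value of $F'[0,y_1,t,y_2,0,y_3,t',y_4]$ with $y_1\otimes y_2$ replaced by
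\[\sum\omega_{ij}s_{ik}\omega_{kl}\,x^l\otimes x^j+\sum\omega_{ij}s_{kj}\omega_{kl}\,x^i\otimes x^l.\]
The coefficient of $x^l\otimes x^j$ in this tensor is $\sum_{i,k}\omega_{ij}s_{ik}(\omega_{kl}+\omega_{lk})=0$. The same argument applies to $F'$, and to the marks $y_3,y_4$. We are left with the relation
\begin{equation}\label{two}
T_{13}+T_{24}\equiv0,
\end{equation}
where $T_{ab}$ is the sum of the terms $(a,b)$ and $(b,a)$ in (\ref{bracket}).

\emph{Two plain vertices.} Set $t=t'=0$. Then (\ref{two}) reads
\[D(y_1,y_2;y_3,y_4)+D(y_2,y_3;y_4,y_1)\equiv0.\]
Let $y_3$ and $y_4$ correspond to $b$ and $h$. They are at different vertices in the second term, as required.

\emph{One round and one plain vertex.} Contract $(y_1,y_2)$ and set $t'=0$. By (\ref{gradient}) we have $T_{13}=-C(t;y_3,y_4)$, which we regard as a differential $2$-form in the variable $t$. Put $f_{jk}(t)=F[t,x^j,0,x^k]$, and define $f'_{jk}$ in the same way from $F'$. Properties (a), (b) and (c) give
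\[T_{24}=\sum\omega_{ij}\omega_{kl}\bigl(\partial_{y_3}f_{jk}\,\partial_{y_4}f'_{li}-\partial_{y_4}f_{jk}\,\partial_{y_3}f'_{li}\bigr).\]
This is the closed form $\sum\omega_{ij}\omega_{kl}\,df_{jk}\wedge df'_{li}$. Applying the de Rham differential to (\ref{two}), we obtain
\[\partial_yC(t;y',y'')+\partial_{y'}C(t;y'',y)+\partial_{y''}C(t;y,y')\equiv0.\]
After polarization in $t$, this relates three graphs. They differ by a cyclic permutation of one chosen half-edge at the round vertex and the two free half-edges at the plain vertex. If $v$ is round, choose $b$. If $v$ is plain, choose any half-edge at $u$ which is not part of $e$. In both cases $b$ and $h$ are at different vertices in the two graphs other than $G$.

\emph{Two round vertices.} Contract both pairs. Then $T_{13}=B(t,t')$ by (\ref{gradient}). Put
\[\theta(t_1,t_2,t_3)=\sum\omega_{ii'}\omega_{jj'}\omega_{kk'}\,F[t_1,x^i,t_2,x^j,t_3,x^k]\,F'[t_3,x^{j'},t_2,x^{i'},t_1,x^{k'}]\]
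and $\Theta(t_1,t_2,t_3)=\theta(t_1,t_2,t_3)+\theta(t_3,t_2,t_1)$. Then $T_{24}=-\Theta(t,0,t')$. By (a) the function $\theta$ is cyclically symmetric, so $\Theta$ is symmetric in all three arguments. By (c) it is also translation invariant. Therefore
\[B(t,t')\equiv\Theta(t,0,t')=\Theta(-t,0,t'-t)\equiv B(-t,t'-t)=B(t,t'-t),\]
where the last equality holds because $\nabla\Tr F$ is an even function.

By iteration, $B(t,t'-jt)\equiv B(t,t')$ for all integers $j\geq0$. When the degrees of $F$ and $F'$ are bounded, the left side is a polynomial in $j$. Its linear coefficient is therefore a coboundary:
\[\sum_it_i\frac{\partial}{\partial t'_i}B(t,t')\equiv0.\]
This holds separately for the component $B_{p,q}$ of each bidegree $(p,q)$ in $(t,t')$. Its polarized form is
\[\sum_{a=0}^pB_{p,q}(y_0,\ldots,\widehat{y_a},\ldots,y_p;\,y_a,y'_1,\ldots,y'_{q-1})\equiv0.\]
Let $y_0$ correspond to $b$, and let $y_1,\ldots,y_p$ correspond to the half-edges at $u$ outside $e$. The term $a=0$ corresponds to $G$. In every other term $b$ is at $u$, while $h$ is still at $v$.
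\end{proof}

\subsection{Reduction to perfect matchings}
The next argument is a variant of the method of augmenting paths in which the graph is allowed to change.

\begin{prop}\label{span}
The space $\M_n$ is spanned by the classes of Morita graphs which have a perfect matching.
\end{prop}
\begin{proof}
All the valences of a Morita graph $G$ are odd, so it has an even number of vertices. Choose a matching in $G$, possibly empty, and call a vertex \emph{exposed} if it is not covered. If the matching is not perfect, there are at least two exposed vertices. Let $\ell$ be the smallest distance between two of them. We argue by induction on the number of exposed vertices, and for a fixed number by induction on $\ell$.

Take a path $v_0,v_1,\ldots,v_\ell$ between two exposed vertices, and let $e$ be its first edge. If $\ell=1$, add $e$ to the matching. Suppose that $\ell>1$. Then $v_1$ is covered, by the minimality of $\ell$. Let $b$ be the half-edge of the matching at $v_1$, and let $h$ be the half-edge along which the path leaves $v_1$ for $v_2$.

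If $b=h$, then $v_2$ is covered, so $v_2\neq v_\ell$. Replace the edge $v_1v_2$ of the matching by $e$. The number of exposed vertices is unchanged, and $v_2$ and $v_\ell$ are now distinct exposed vertices at distance less than $\ell$.

If $b\neq h$, apply Proposition \ref{separate} to $e$, $b$ and $h$, and consider one of the resulting graphs $G'$. The only half-edge of the matching at $v_0$ or $v_1$ is $b$. So the same edges form a matching of $G'$, with the same number of exposed vertices. The end of $e$ which carries $h$ does not carry $b$, and is therefore exposed. The half-edges at $v_2,\ldots,v_\ell$ have not moved, so this end is joined to the exposed vertex $v_\ell$ by a path of length $\ell-1$.

In every case the inductive hypothesis applies.
\end{proof}

\section{Realization of the generalized Morita classes}\label{realization}
Fix $N\geq 2$. Let $R_N\subset\bigoplus_{n=2}^NH_*(\Out(F_n))$ be the set of sequences $([V]_n)_{2\leq n\leq N}$, where $V$ runs over all solvable admissible Lie superalgebras.

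\begin{lem}\label{linear}
The set $R_N$ is a linear subspace.
\end{lem}
\begin{proof}
The zero algebra gives $0\in R_N$. The amplitude of a connected graph is additive under orthogonal direct sums, so $R_N$ is closed under addition.

Let $\ell\geq1$ and $c\in\ground^\times$, and put $Q=\ground[\zeta]/(\zeta^\ell-c)$. Give $Q$ the inner product $(f,f')\mapsto\operatorname{tr}_{Q/\ground}(\zeta^{-1}ff')$. If $V$ is solvable and admissible, then so is $V\otimes Q$. Over an algebraic closure of $\ground$ this is a direct sum of copies of $V$, one for each root $\rho$ of $\zeta^\ell-c$, with the inner product multiplied by $\rho^{-1}$. Such a rescaling multiplies each vertex by $\rho^{-1}$ and each propagator by $\rho$. Hence
\[[V\otimes Q]_n=\Bigl(\sum_\rho\rho^{n-1}\Bigr)[V]_n.\]
The factor is zero for $2\leq n\leq\ell$ and equals $\ell c$ for $n=\ell+1$. By adding such algebras successively for $\ell=1,\ldots,N-1$, we obtain $(c_n[V]_n)\in R_N$ for any prescribed scalars $c_n$.
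\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a Morita graph with a perfect matching, such that $[\mu_G]\in\M_n$ for some $n\leq N$. Let $V(w)$ be the family of Proposition \ref{matched}. The sequence $([V(w)]_j)_{2\leq j\leq N}$ is a polynomial in $w$ whose values lie in $R_N$ whenever all the $w_e$ are nonzero. Since $\ground$ is infinite and $R_N$ is a linear subspace, the coefficients of this polynomial lie in $R_N$. One of them is a nonzero multiple of $[\mu_G]$. By Proposition \ref{span} and Lemma \ref{linear} it follows that $R_N$ contains $\bigoplus_{n=2}^N\M_n$.
\end{proof}

\begin{cor}\label{onto}
For $2\leq n\leq6$, every class in $H_*(\Out(F_n))$ is of the form $[V]_n$ for a solvable admissible Lie superalgebra $V$.
\end{cor}
\begin{proof}
The group $H_0(\Out(F_n))$ corresponds to trivalent Lie graphs. Every cochain on these is a combination of the $\mu_G$ for graphs $G$ with only plain vertices, because $\lambda$ is an isomorphism in degree $3$. For $n\leq6$ the only nonzero groups of positive degree are $H_4(\Out(F_4))$ and $H_8(\Out(F_6))$, and both are one-dimensional \cite{Oh}. They are spanned by $\mu_1$ and $\mu_2$ \cite{M1, CV2}.
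\end{proof}

\begin{rem}
The vertices of a Feynman diagram are odd and the propagators are even, so $[V]$ always has even homological degree. In particular Bartholdi's class in $H_{11}(\Out(F_7))$ \cite{Bth} is not in the image, and Corollary \ref{onto} does not extend to $n=7$. We do not know whether there is an admissible algebra $V$ with $[V]_n\notin\M_n$ for some $n$.
\end{rem}

\begin{thebibliography}{24}

\bibitem{Bar} S. Barannikov. \emph{Supersymmetry and cohomology of graph complexes.} Lett. Math. Phys. 109 (2019), 699--724.

\bibitem{Bth} L. Bartholdi. \emph{The rational homology of the outer automorphism group of $F_7$.} New York J. Math. 22 (2016), 191--197.

\bibitem{Bor} M. Bordemann. \emph{Nondegenerate invariant bilinear forms on nonassociative algebras.} Acta Math. Univ. Comenian. 66 (1997), 151--201.

\bibitem{CM} A. Cattaneo, P. Mn\"ev. \emph{Remarks on Chern-Simons invariants.} Comm. Math. Phys. 293 (2010), 803--836.

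\bibitem{CL1} J. Chuang, A. Lazarev. \emph{Dual Feynman transform for modular operads.} Commun. Number Theory Phys. 1 (2007), 605--649, \texttt{arXiv:0704.2561}.

\bibitem{CL2} J. Chuang, A. Lazarev. \emph{Feynman diagrams and minimal models for operadic algebras.} J. London Math. Soc. (2) 81 (2010), 317--337.

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov, K. Vogtmann. \emph{Assembling homology classes in automorphism groups of free groups.} Comment. Math. Helv. 91 (2016), 751--806, \texttt{arXiv:1501.02351}.

\bibitem{CV1} J. Conant, K. Vogtmann. \emph{On a theorem of Kontsevich.} Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem{CV2} J. Conant, K. Vogtmann. \emph{Morita classes in the homology of automorphism groups of free groups.} Geom. Topol. 8 (2004), 1471--1499.

\bibitem{GN} S. Garoufalidis, H. Nakamura. \emph{Some IHX-type relations on trivalent graphs and symplectic representation theory.} Math. Res. Lett. 5 (1998), 391--402.

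\bibitem{Gr} J. Gray. \emph{On the homology of automorphism groups of free groups.} Ph.D. thesis, University of Tennessee, 2011.

\bibitem{HL} A. Hamilton, A. Lazarev. \emph{Graph cohomology classes in the Batalin-Vilkovisky formalism.} J. Geom. Phys. 59 (2009), 555--575, \texttt{arXiv:math/0701825}.

\bibitem{K1} M. Kontsevich. \emph{Feynman diagrams and low-dimensional topology.} First European Congress of Mathematics, Vol. II (Paris, 1992), 97--121, Progr. Math. 120, Birkh\"auser, Basel, 1994.

\bibitem{K2} M. Kontsevich. \emph{Formal (non)commutative symplectic geometry.} The Gelfand Mathematical Seminars, 1990--1992, 173--187, Birkh\"auser, Boston, 1993.

\bibitem{MR} A. Medina, P. Revoy. \emph{Alg\`ebres de Lie et produit scalaire invariant.} Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 553--561.

\bibitem{M1} S. Morita. \emph{Structure of the mapping class groups of surfaces: a survey and a prospect.} Geom. Topol. Monogr. 2 (1999), 349--406.

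\bibitem{M2} S. Morita. \emph{Cohomological structure of the mapping class group and beyond.} Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, \texttt{arXiv:math/0507308}.

\bibitem{Oh} R. Ohashi. \emph{The rational homology group of $\Out(F_n)$ for $n\leq6$.} Experiment. Math. 17 (2008), 167--179.

\end{thebibliography}
\end{document}
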